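\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\rH}{\mathrm H}
\newcommand{\rO}{\mathrm O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\title{Convergence and resummation of the corrections to Einstein's relation in a tilted periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the drift and the diffusion coefficient of an inertial Brownian particle in a one dimensional tilted periodic potential. Both have expansions in powers of the forcing $F$ whose coefficients are determined by the equilibrium dynamics. These were known to converge for $|F|<c\min(1,\gamma)$, where $\gamma$ is the friction. We prove that both quantities are meromorphic in the whole $F$-plane, with no poles within distance $c\min(1,\gamma)$ of the real axis. An explicit rearrangement of the expansions therefore converges for every real $F$. For every nonconstant potential, the original series have radius of convergence exactly of order $\min(1,\gamma)$ at small and at large friction. We also show that Einstein's relation holds for only finitely many values of $F$, and we disprove a conjecture of Sasaki and Amari on the sign of the correction.
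\end{abstract}

\section{Introduction}

A particle that diffuses in a periodic potential under a constant force is a basic model for Josephson junctions, superionic conductors and transport on crystal surfaces~\cite[Ch.~11]{Ris}. In one dimension it obeys the Langevin equation
\begin{equation}\label{e:langevin}
\ddot q=-V'(q)+F-\gamma\dot q+\sqrt{2\gamma\beta^{-1}}\,\dot W .
\end{equation}
Here $V$ is smooth with period $L$, $F$ is the forcing, $\gamma>0$ is the friction, $\beta$ is the inverse temperature and $W$ is a standard Brownian motion. We are interested in the drift and the diffusion coefficient,
\[
U=\lim_{t\to\infty}\frac{\mathbb E\,[q(t)-q(0)]}{t},\qquad
D=\lim_{t\to\infty}\frac{\operatorname{Var}[q(t)-q(0)]}{2t}.
\]
They can be reduced to quadratures in the overdamped limit~\cite{Str,Rei}. The limit of small friction is studied in~\cite{Ris,HP,CY}.

At $F=0$ the two quantities satisfy Einstein's relation~\cite{Rod}
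\begin{equation}\label{e:einstein}
D=\beta^{-1}\frac{dU}{dF}.
\end{equation}
Latorre, Pavliotis and Kramer~\cite{LPK} obtained all the terms of the asymptotic expansions
\begin{equation}\label{e:series}
U=\sum_{\ell\ge1}V_\ell F^\ell,\qquad D=\sum_{\ell\ge0}D_\ell F^\ell
\end{equation}
from Poisson equations for the equilibrium dynamics. They refer to~\cite{CM} for the analyticity of $U$ at real $F$, and they suggest that the expansion yields the drift at any forcing. They also show numerically that~\eqref{e:einstein}, whose extension to $F\ne0$ was proposed in~\cite{CoMa}, fails away from equilibrium.

The best convergence result that we know of is due to Iacobucci, Olla and Stoltz~\cite[Sec.~2.3]{IOS}. They prove that the expansion of the invariant measure converges for $|F|<c\min(1,\gamma)$, and they leave open whether this restriction is necessary. Exponential relaxation in $L^2$ for forces of any size was obtained in~\cite{Die,Mon}, but we are not aware of an analyticity result that is uniform in both $F$ and $\gamma$. Concerning the sign of the correction to~\eqref{e:einstein}, Sasaki and Amari~\cite{SA} conjectured that in the overdamped limit $D\ge\beta^{-1}dU/dF$ for every symmetric potential.

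Our goal is to determine where the series~\eqref{e:series} converge and to recover $U$ and $D$ from their coefficients at all values of the forcing. The following statement summarizes Propositions~\ref{p:main}, \ref{p:large} and~\ref{p:SA}.

\begin{prop}
Let $V$ be nonconstant. There are constants $c,C>0$, depending only on $V$, $\beta$ and $L$, with the following properties.
\begin{enumerate}
\item For every $\gamma>0$, $U$ and $D$ are meromorphic on $\C$ and holomorphic in the strip $|\im F|<a=c\min(1,\gamma)$. Rewritten in powers of $\tanh(\pi F/4a)$, the series~\eqref{e:series} converge to $U$ and $D$ for every real $F$.
\item For all sufficiently small and all sufficiently large $\gamma$, both series~\eqref{e:series} diverge when $|F|>C\min(1,\gamma)$. Their radii of convergence are finite for almost every $\gamma$.
\item For every $\gamma>0$, $\beta D-dU/dF\sim4\gamma^3F^{-4}\operatorname{Var}V$ as $F\to\pm\infty$, where the variance is taken over one period. Relation~\eqref{e:einstein} holds for only finitely many real $F$.
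\end{enumerate}
Moreover, the ratio $\beta D/(dU/dF)$ takes arbitrarily small positive values on the class of symmetric potentials.
\end{prop}

Thus the restriction in~\cite{IOS} is necessary in both limits of the friction, and the series of~\cite{LPK} do give the drift at any forcing once they are rearranged. One case remains open: we have not excluded an infinite radius of convergence for a null set of intermediate values of $\gamma$.

In Section~\ref{s:formulas} we extend the formulas for $U$ and $D$ to complex forcing. Section~\ref{s:limits} treats the underdamped and overdamped limits. The main result is stated precisely and proved in Section~\ref{s:main}. Section~\ref{s:einstein} deals with Einstein's relation, and Section~\ref{s:concl} contains our conclusions. Two lemmas are proved in the appendices.

\section{Formulas for the Drift and Diffusion Coefficients at Complex Forcing}\label{s:formulas}

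Rescaling space and time replaces $(V,F,\gamma)$ by $(\beta V,\beta LF,L\sqrt\beta\,\gamma)$, so we take $\beta=L=1$. We assume that $V$ is nonconstant. With $p=\dot q$ and $H=p^2/2+V$, the generator on $\T\times\R$ is
\[
\cL=\cA+\gamma\cS+F\partial_p,\qquad \cA=p\partial_q-V'\partial_p,\qquad \cS=\partial_p^2-p\partial_p .
\]
For real $F$ there is a unique invariant probability measure. It has a smooth density $\rho_F$ and finite moments. For smooth centered data of polynomial growth, the Poisson equation has a smooth solution $u$ of polynomial growth (see~\cite[Prop.~1]{IOS}), and integration by parts gives
\begin{equation}\label{e:carre}
\gamma\int(\partial_pu)^2\rho_F=-\int u\,(\cL u)\,\rho_F .
\end{equation}
Integrals with no measure indicated are with respect to Lebesgue measure. The homogenization formulas~\cite[Sec.~2]{LPK} are
\begin{equation}\label{e:homog}
U=\int p\,\rho_F,\qquad -\cL\phi=p-U,\qquad D=\int(p-U)\phi\,\rho_F=\gamma\int(\partial_p\phi)^2\rho_F .
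\end{equation}

Let $\mu=(2\pi)^{-1/2}e^{-p^2/2}dq\,dp$, and let $\cH=L^2(\mu)$ be the complex Hilbert space with norm $\|\cdot\|$. Following~\cite{AAMN}, we set
\[
X=\{u\in\cH:\partial_pu\in\cH\},\qquad Y=\{u\in X:p\partial_qu\in X'\},
\]
where $X'$ is the dual of $X$. Multiplication by $p$ is bounded from $X$ to $\cH$, so $\partial_p$ is bounded from $\cH$ to $X'$. Fourier series in $q$ converge in $Y$. Hence $\cA$ is antisymmetric on $Y$ for the pairing with weight $e^{-H}$. The next lemma is known~\cite{AAMN}; we include a short proof.

\begin{lemma}\label{l:compact}
The embedding $Y\subset\cH$ is compact.
\end{lemma}
\begin{proof}
Let $u_k(p)$ be the Fourier coefficients of $u$, and let $0<\delta<1$. Since $\sup_p|u_k|^2e^{-p^2/2}\le C\|u_k\|_X^2$,
\[
\|u_k\|^2=\int\frac{\delta^2|u_k|^2}{p^2+\delta^2}\,d\mu+\int pu_k\,\frac{p\bar u_k}{p^2+\delta^2}\,d\mu
\le C\delta\|u_k\|_X^2+C\delta^{-2}\|pu_k\|_{X'}\|u_k\|_X .
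\]
So $\sum_{|k|>n}\|u_k\|^2\le C(\delta+\delta^{-2}n^{-1})\|u\|_Y^2$. On finitely many modes the embedding is compact, as the Hermite expansion shows.
\end{proof}

For $F\in\C$ and $g\in X'$ we look for $(u,\kappa)\in Y\times\C$ such that
\begin{equation}\label{e:cell}
-\cL u=g-\kappa,\qquad\int u\,d\mu=0 .
\end{equation}
We call $F$ \emph{regular}, for the given $\gamma$, if the only solution for $g=0$ is zero.

\begin{lemma}\label{l:fredholm}
If $F$ is regular, then~\eqref{e:cell} has a unique solution $(u_F[g],\kappa_F[g])$. The regular pairs $(F,\gamma)$ form an open subset of $\C\times\{\re\gamma>0\}$, on which the solution operator is holomorphic. For $\gamma>0$ the solution operator is meromorphic in $F\in\C$, every real $F$ is regular, and for real $F$ and $g\in\cH$ we have $\kappa_F[g]=\int g\rho_F$.
\end{lemma}
\begin{proof}
The Lax--Milgram lemma, applied to each Fourier mode, shows that $1-p\partial_q-\gamma\cS:Y\to X'$ is invertible. It differs from $-\cL$ by an operator that is bounded from $\cH$ to $X'$, hence compact on $Y$. Thus $(u,\kappa)\mapsto(\kappa-\cL u,\int u\,d\mu)$ is a holomorphic family of Fredholm operators of index zero. By the analytic Fredholm theorem it remains to consider real $F$ and $\gamma$.

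Let $\rho$ be a real integrable solution of the Fokker--Planck equation $\cL^*\rho=0$. It is smooth by hypoellipticity~\cite{Hor}, and $\cL^*|\rho|\ge0$ by Kato's inequality. Testing with a cutoff $\zeta(p/n)$ and letting $n\to\infty$ gives $\cL^*|\rho|=0$. So the positive and negative parts of $\rho$ are both solutions. A nonnegative integrable solution is an invariant measure, by Echeverr\'ia's theorem~\cite[Thm.~4.9.17]{EK}. Therefore $\rho$ is a multiple of $\rho_F$.

An element of the cokernel is given by a function $f\in X$ such that $f\mu$ solves the Fokker--Planck equation and has mass zero. It vanishes, so $F$ is regular. In the same way $\kappa_F$ is given by a solution of mass one, which is $\rho_F$.
\end{proof}

The usual energy estimate with a cutoff in $p$ shows that the solution $\phi$ in~\eqref{e:homog} lies in $X$. Hence the formulas
\begin{equation}\label{e:UD}
U=\kappa_F[p],\qquad\phi=u_F[p],\qquad D=\kappa_F[(p-U)\phi]
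\end{equation}
extend $U$ and $D$ to meromorphic functions on $\C$, holomorphic at every regular $F$. In particular the expansions~\eqref{e:series} are their Taylor series at $0$.

We will need a second set of formulas. Let $\chi=u_F[-V']$, so that $\cL\chi=V'-\kappa_F[V']$. Since $\cL p=F-V'-\gamma p$, we have $\gamma\phi=p+\chi$. Differentiating the equation for $\phi$ in $F$ gives $U'=\kappa_F[\partial_p\phi]$, where $U'=dU/dF$. Together with~\eqref{e:carre} and~\eqref{e:homog} this yields
\begin{equation}\label{e:chi}
\gamma U=F-\kappa_F[V'],\qquad
\gamma U'=1+\kappa_F[\partial_p\chi],\qquad
\gamma D=1+2\kappa_F[\partial_p\chi]-\gamma^{-1}\kappa_F[\chi\cL\chi].
\end{equation}
These identities hold for real $F$, and hence for all regular $F$ by analytic continuation.

\begin{lemma}\label{l:growth}
Let $\gamma>0$ and $F\in\C$. If $u\in X$ and $g=-\cL u$ is smooth with polynomial growth, then $u$ is smooth and $\int(|u|^2+|\partial_pu|^2)e^{-|p|/2}<\infty$.
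\end{lemma}
\begin{proof}
Conjugation by $e^{ip\im F/2\gamma}$ turns the imaginary drift into a term of order zero, so $u$ is smooth by~\cite{Hor}. Put $\Phi=\max(|p|/2,\,p^2/2-n)$ and $w=ue^{-\Phi/2}$. The weight $e^{-\Phi}$ is Gaussian for large $|p|$, so we may test the equation with $\bar ue^{-\Phi}$. The real part gives
\[
\gamma\int|\partial_pw|^2+\gamma\int\Big(\frac{p\Phi'}2-\frac{\Phi'^2}4-\frac12\Big)|w|^2
\le C\int\big(|\partial_pw|+|\Phi'w|+e^{-\Phi/2}|g|\big)|w| .
\]
For $|p|\ge1$ we have $\frac12\le\Phi'\sgn p\le|p|$, so the bracket on the left is at least $|p\Phi'|/4-1/2$. This exceeds any given multiple of $1+|\Phi'|$ outside a compact set that does not depend on $n$. Hence $\int|\partial_pw|^2+\int(1+\Phi'^2)|w|^2$ is bounded in $n$. Let $n\to\infty$.
\end{proof}

\section{The Underdamped and Overdamped Limits}\label{s:limits}

Both limits are classical at real forcing; see~\cite{Ris,FW,HP,CY} for the first and~\cite{Str,Rei} for the second. We need them at complex forcing, beyond the first singularity.

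\begin{prop}\label{p:limits}
There are meromorphic functions $U_\rH,D_\rH,U_\rO,D_\rO$ and closed discrete subsets $\mathcal Z_\rH,\mathcal Z_\rO$ of $\C$, disjoint from $\R$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\gamma_n\to0$ and $F_n/\gamma_n\to z\notin\mathcal Z_\rH$, then $F_n$ is regular for large $n$, $U\to U_\rH(z)$ and $\gamma_nD\to D_\rH(z)$.
\item[(ii)] If $\gamma_n\to\infty$ and $F_n\to F\notin\mathcal Z_\rO$, then $F_n$ is regular for large $n$, $\gamma_nU\to U_\rO(F)$ and $\gamma_nD\to D_\rO(F)$.
\item[(iii)] None of the four functions is entire.
\end{enumerate}
\end{prop}

We first identify the limits of problem~\eqref{e:cell}. Let $X_0=\{u\in X:\cA u=0\}$. The underdamped problem asks for $u\in X_0$ and $\kappa\in\C$ such that
\begin{equation}\label{e:cellH}
\int(\partial_pu\,\partial_pw-zw\,\partial_pu)\,e^{-H}=\int(g-\kappa)\,w\,e^{-H}\qquad\text{for all }w\in X_0 .
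\end{equation}
The overdamped problem asks for $u\in H^1(\T)$ and $\kappa\in\C$ such that
\begin{equation}\label{e:cellO}
-u''-(F-V')u'=\Pi g-\kappa ,
\end{equation}
where $\Pi$ is the Gaussian average over $p$. In both problems we require $\int u\,d\mu=0$.

\begin{lemma}\label{l:stab}
Suppose that either (a) $\gamma_n\to0$ and $F_n/\gamma_n\to z$, or (b) $\gamma_n\to\infty$ and $F_n\to F$. Assume that the corresponding problem, \eqref{e:cellH} or~\eqref{e:cellO}, has only the zero solution for $g=0$. Then $F_n$ is regular for large $n$. If $g_n\rightharpoonup g$ in $\cH$, then the limit problem has a solution $(u,\kappa)$, and $\kappa_{F_n}[g_n]\to\kappa$. In case (a), $\gamma_nu_{F_n}[g_n]\rightharpoonup u$ in $X$. In case (b), $\gamma_n^{-1}u_{F_n}[g_n]\to u$ and $\partial_pu_{F_n}[g_n]\rightharpoonup u'$ in $\cH$.
\end{lemma}
\begin{proof}
Consider solutions of~\eqref{e:cell} with $g_n\rightharpoonup g$, multiplied by $\gamma_n$ in case (a) and by $\gamma_n^{-1}$ in case (b). Call them $u_n$, and suppose for now that they are bounded in $\cH$.

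In case (a) the equation is $-\gamma_n^{-1}\cA u_n-\cS u_n-(F_n/\gamma_n)\partial_pu_n=g_n-\kappa_n$. Testing with $1$ and with $\bar u_n$, with weight $e^{-H}$, gives $|\kappa_n|+\|\partial_pu_n\|\le C(\|u_n\|+\|g_n\|)$. Then $\cA u_n=O(\gamma_n)$ in $X'$. By Lemma~\ref{l:compact} a subsequence converges in $\cH$, and weakly in $X$, to some $u\in X_0$. Testing with $w\in X_0$ removes the term $\cA u_n$, so the limit solves~\eqref{e:cellH}.

In case (b) put $r_n=\gamma_n\partial_pu_n$. The equation is
\begin{equation}\label{e:rn}
\gamma_n\big[(p-\partial_p)r_n-p\partial_qu_n\big]=(F_n-V')r_n+g_n-\kappa_n .
\end{equation}
Testing with $1$ and with $\bar u_n$ in $\cH$ gives $|\kappa_n|+\|r_n\|\le C(\|u_n\|+\|g_n\|)$. So $u_n$ is bounded in $Y$. Along a subsequence, $u_n\to u(q)$ and $r_n\rightharpoonup r$ in $\cH$, with $(p-\partial_p)r=pu'$. Averaging this identity against $p$ shows that $u'=\Pi r\in L^2$. Since $p-\partial_p$ is injective on $\cH$, we get $r=u'$. Applying $\Pi$ to~\eqref{e:rn} gives $-\partial_q\Pi r_n=(F_n-V')\Pi r_n+\Pi g_n-\kappa_n$, whose limit is~\eqref{e:cellO}.

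In either case, a subsequence of solutions with $\|u_n\|=1$ and $\|g_n\|\to0$ would produce a nonzero solution of the homogeneous limit problem. Hence $\|u_n\|+|\kappa_n|\le C\|g_n\|$ for large $n$. This gives regularity and the boundedness assumed above. The whole sequence converges because the limit is unique.
\end{proof}

To find poles in the underdamped limit we use the following lemma, proved in Appendix~\ref{a:entire}.

\begin{lemma}\label{l:entire}
Let $Z$ and $P$ be entire functions of $z=x+iy$, and let $n,k\ge1$. Assume that $Z(x)>0$, that $\log Z(x)=x^2/2+O(1+|x|)$, that $Z(iy)$ has a nonzero limit as $|y|\to\infty$, and that
\[
|Z(z)|\le Z(x),\qquad|P(z)|\le C(1+|z|)^kZ(x)^n .
\]
If $P/Z^n$ is entire, then it is a polynomial.
\end{lemma}

\noindent{\it Proof of Proposition~\ref{p:limits}.}
\emph{Step 1: a coordinate on the running orbits.} Let $E_0=\max V$ and
\[
S(E)=\int_0^1\sqrt{2(E-V(q))}\,dq,\qquad s(q,p)=\sgn(p)\int_{E_0}^{\max(H,E_0)}\frac{dE}{S(E)} .
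\]
On $\{H>E_0\}$ we have $H=E(s)$, where $E(\cdot)$ is even and $E'=\sgn(s)S(E)$. For $s\ne0$, the Cauchy--Schwarz inequality gives $E''=SS'\ge1$, and $E'$ jumps upwards at $0$. So $E(s)-s^2/2$ is convex. Since $2(E-E_0)\le S^2\le2(E-\min V)$, we also have $|E'(s)-s|\le C$.

Under the map $s$, the measure $pe^{-H}dq\,dp$ becomes $E'e^{-E}ds$, and $e^{-H}dq\,dp$ becomes
\[
\nu=\nu_0\delta_0+E''e^{-E}ds,\qquad\nu_0=\int_{\{H<E_0\}}e^{-H}>0 .
\]
Here $E''$ is the pointwise derivative. The measure $e^{E}\nu$ dominates Lebesgue measure and gives bounded mass to unit intervals. Define the entire functions
\begin{gather*}
Z(z)=\int e^{zs}\nu(ds),\qquad N(z)=\int e^{zs-E}E'\,ds=z\int e^{zs-E}ds,\\
J(s,z)=\int_{(s,\infty)}e^{zr}\big[Z(z)E'(r)e^{-E(r)}dr-N(z)\nu(dr)\big].
\end{gather*}
The same integral over all of $\R$ vanishes, so $J$ is also minus the integral over $(-\infty,s]$.

Let $x=\re z$. The function $\ell(r)=xr-E(r)$ is concave, and $\ell(r)\le\ell(s)-(r-s)^2/2$ for $r$ on the side of $s$ away from its maximum. Using the formula for $J$ on that side, we find
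\begin{equation}\label{e:J}
|J(s,z)|\le C\big(|Z(z)|+|N(z)|\big)(1+|s|)\,e^{xs-E(s)} .
\end{equation}

\emph{Step 2: solution of~\eqref{e:cellH}.} An element of $X_0$ is a function of $s$ on $\{H>E_0\}$. By Sard's theorem, almost every point of $\{H<E_0\}$ lies on a closed orbit that is symmetric in $p$. So elements of $X_0$ are even in $p$ there. They are also continuous in $p$ for almost every $q$. Consequently each $u\in X_0$ splits as $u=\hat u(s)+u^0$, where $\hat u\in H^1_{\rm loc}(\R)$ and $u^0$ lies in the subspace $X_{00}\subset X_0$ of functions that vanish on $\{H>E_0\}$. By parity and a change of variables, the left side of~\eqref{e:cellH} equals
\[
\int\hat u'(\hat w'-z\hat w)\,e^{-E}ds+\int\partial_pu^0\,\partial_pw^0\,e^{-H}.
\]
Let $\tau\in X_{00}$ solve $\int\partial_p\tau\,\partial_pw\,e^{-H}=\int we^{-H}$ for all $w\in X_{00}$. It exists by Poincar\'e's inequality in $p$. Put $c_1=\int(\partial_p\tau)^2e^{-H}$.

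Let $\mathcal Z_\rH$ be the zero set of $Z$, which contains no real point, and let $z\notin\mathcal Z_\rH$. The choice $w=e^{zs}$ gives $\kappa=Z^{-1}\int ge^{zs-H}$. If $g=0$, then $\kappa=0$ and $u^0=0$. Testing with $e^{zs}\psi(s)$, $\psi\in C_c^\infty(\R)$, shows that $\hat u'e^{zs-E}$ is constant, and the constant is zero because $u\in X$. So $u=0$, and Lemma~\ref{l:stab} applies.

For $g=p$ the same test functions give $\kappa=N/Z$, $u^0=-\kappa\tau$ and $\hat u'e^{zs-E}=J/Z$. By~\eqref{e:UD} and Lemma~\ref{l:stab}, $U\to\kappa$ and $\gamma_nD\to Z^{-1}\int(p-\kappa)ue^{zs-H}$. We evaluate this integral by testing~\eqref{e:cellH} with $e^{zs}u$, which lies in $X_0$ by~\eqref{e:J}. This proves (i), with
\begin{equation}\label{e:H}
U_\rH=\frac NZ,\qquad D_\rH=\frac P{Z^3},\qquad P(z)=\int J(s,z)^2e^{E-zs}ds+c_1N(z)^2 .
\end{equation}

\emph{Step 3: $U_\rH$ and $D_\rH$ have poles.} Clearly $|Z(z)|\le Z(x)$ and $|N(z)|\le|z|Z(x)$. From $E(s)=s^2/2+O(1+|s|)$ we get $\log Z(x)=x^2/2+O(1+|x|)$. Integration by parts gives $\int(E'-x)(s-x)e^{\ell}=\int e^\ell$, and hence $\int(1+s^2)e^\ell\le C(1+x^2)Z(x)$. So~\eqref{e:J} shows that $P$ is entire and $|P(z)|\le C(1+|z|)^4Z(x)^3$.

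As $z\to\pm i\infty$, the Riemann--Lebesgue lemma gives $Z\to\nu_0$, $N\to0$ and $J(s,z)\to0$. Then $P\to0$ by dominated convergence. If $U_\rH$ or $D_\rH$ were entire, it would be a polynomial by Lemma~\ref{l:entire}. It tends to zero along the imaginary axis, so it would vanish identically. But $N(1)>0$ and $P(0)>0$.

\emph{Step 4: the overdamped limit.} For $F\notin2\pi i\mathbb Z$ let
\[
I_\pm(q)=\frac1{1-e^{-F}}\int_0^1e^{\pm V(q)\mp V(q\mp t)-Ft}dt .
\]
These are the unique periodic solutions of $\pm I_\pm'+(F-V')I_\pm=1$, and $\int I_+=\int I_-$. Let $\mathcal Z_\rO$ consist of $2\pi i\mathbb Z\setminus\{0\}$ and the zeros of $\int I_+$. It contains no real point.

Let $F\notin\mathcal Z_\rO$ and $g=0$. If $F\ne0$, then~\eqref{e:cellO} gives $u'=\kappa I_+$, so $\kappa=0$ and $u=0$. If $F=0$, testing with $e^{-V}$ and with $\bar ue^{-V}$ gives the same conclusion. So Lemma~\ref{l:stab} applies.

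Put $U_\rO=1/\int I_+$. For general $g$ we have $\kappa=U_\rO\int I_-\Pi g$, and for $g=-V'$ we have $1+u'=U_\rO I_+$. Passing to the limit in~\eqref{e:chi} proves (ii), with the known formulas~\cite{Str,Rei,HS}
\begin{equation}\label{e:O}
U_\rO=\frac1{\int I_+},\qquad U_\rO'=U_\rO^2\int I_+I_-,\qquad D_\rO=U_\rO^3\int I_+^2I_- .
\end{equation}
At $F=0$ they are understood by continuity.

Integration by parts in $t$ gives $FI_\pm=1+O(1/|\re F|)$. Hence $U_\rO/F$ and $D_\rO$ tend to $1$ along the four diagonal rays. Each is a quotient of entire functions of exponential type, so if it is entire, it is of exponential type. The Phragm\'en--Lindel\"of and Liouville theorems would then make it identically $1$. But at $F=0$ both equal $(\int e^V\int e^{-V})^{-1}<1$. \qed

\section{Convergence of the Corrections to Linear Response Theory}\label{s:main}

We now state the main result precisely. First we recall the coefficients found in~\cite[Prop.~3.1]{LPK}. Let $\bar\rho\propto e^{-H}$ be the Gibbs density, and set $f_0=1$ and $-(\cA+\gamma\cS)\phi_0=p$. For $j\ge1$ solve
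\[
(\cA-\gamma\cS)f_j=(p-\partial_p)f_{j-1},\qquad-(\cA+\gamma\cS)\phi_j=\partial_p\phi_{j-1}-V_j ,
\]
with $\int f_j\bar\rho=0$ for $j\ge1$ and $\sum_{r=0}^j\int f_r\phi_{j-r}\bar\rho=0$ for $j\ge0$. Then
\[
V_\ell=\int pf_\ell\,\bar\rho,\qquad D_\ell=\sum_{r=0}^\ell\int p\,\phi_{\ell-r}f_r\,\bar\rho .
\]
Define universal numbers $b_{n\ell}$ by $(\frac4\pi\operatorname{artanh}w)^\ell=\sum_{n\ge\ell}b_{n\ell}w^n$. Let $R_U(\gamma)$ and $R_D(\gamma)$ be the radii of convergence of the series~\eqref{e:series}.

\begin{prop}\label{p:main}
There are positive constants $c,C,\gamma_-,\gamma_+$, depending only on $V$, such that the following hold.
\begin{enumerate}
\item[(i)] For every $\gamma>0$ the meromorphic functions $U$ and $D$ have no pole in the strip $|\im F|<c\min(1,\gamma)$. If $0<a\le c\min(1,\gamma)$, then for every real $F$
\begin{equation}\label{e:resum}
\binom{U(F)}{D(F)}=\sum_{n\ge0}\tanh^n\Big(\frac{\pi F}{4a}\Big)\sum_{\ell=0}^nb_{n\ell}\,a^\ell\binom{V_\ell}{D_\ell},
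\end{equation}
where $V_0=0$. The convergence is geometric, uniformly on bounded sets of $F$.
\item[(ii)] If $\gamma<\gamma_-$ or $\gamma>\gamma_+$, then
\[
c\min(1,\gamma)\le R_U(\gamma),\,R_D(\gamma)\le C\min(1,\gamma).
\]
\item[(iii)] $R_U(\gamma)$ and $R_D(\gamma)$ are finite for almost every $\gamma>0$.
\end{enumerate}
\end{prop}

\begin{remark}
Part (ii) shows that the width of the strip in (i) has the optimal order in both limits. If $\sum f_\ell F^\ell$ converges in $\cH$, then so does the series for $U$. So (ii) also shows that the condition of~\cite{IOS} on the expansion of the invariant measure is necessary in both limits. For constant $V$ we have $U=F/\gamma$ and $D=1/\gamma$, so the assumption on $V$ cannot be dropped.
\end{remark}

Proposition~\ref{p:limits} controls bounded values of $F/\min(1,\gamma)$. The next two lemmas cover all other values. We write $F=\xi+i\eta$ and $v=\xi/\gamma$. Let $\|\cdot\|_v$ be the norm of $L^2(\mu_v)$, where $\mu_v$ is $\mu$ translated by $v$ in $p$.

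\begin{lemma}\label{l:largeF}
For $0<\gamma_0\le1$ there is $F_0$ such that $F$ is regular whenever $\gamma\ge\gamma_0$, $|\xi|\ge F_0$ and $|\eta|\le\gamma_0/2$. For such $F$ and for smooth $g$ of polynomial growth,
\begin{equation}\label{e:unif}
|\kappa_F[g]|+\inf_{b\in\C}\|u_F[g]-b\|_v\le C\|g\|_v ,
\end{equation}
where $C$ may depend on $\gamma$ but not on $F$.
\end{lemma}
\begin{proof}
Let $(u,\kappa)$ solve~\eqref{e:cell}. By Lemma~\ref{l:growth}, $u$ and $\partial_pu$ lie in $L^2(\mu_v)$. In the variable $y=p-v$ the equation reads
\[
-(v+y)\partial_qu-\gamma(\partial_y^2-y\partial_y)u=h-\kappa,\qquad h=g+(i\eta-V')\partial_yu .
\]
For $k\ne0$, test the $k$th Fourier mode with $\bar u_k$ and take real and imaginary parts. Since $\int y|u_k|^2d\mu_v=2\re\int\bar u_ku_k'\,d\mu_v$, we obtain
\[
\gamma\|u_k'\|_v^2\le\|h_k\|_v\|u_k\|_v,\qquad|v|\,\|u_k\|_v\le2\|u_k'\|_v+\|h_k\|_v .
\]
For $|\xi|\ge1$ these imply $\|u_k'\|_v\le3|\xi|^{-1/2}\|h_k\|_v$. Let $u_*=u-u_0$. Summing over $k$ gives
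\[
\|\partial_yu_*\|_v\le3|\xi|^{-1/2}\big(\|g\|_v+(1+\|V'\|_\infty)\|\partial_yu\|_v\big).
\]
For the zero mode, the Gaussian Poincar\'e inequality and $\int V'=0$ give
\[
\gamma\|u_0'\|_v\le\|h_0\|_v\le\|g\|_v+|\eta|\,\|u_0'\|_v+\|V'\|_\infty\|\partial_yu_*\|_v .
\]
For large $|\xi|$ the last two displays yield $\|\partial_yu\|_v\le C\|g\|_v$, and hence $\|h\|_v\le C\|g\|_v$. This bounds $\kappa=\int h\,d\mu_v$, the modes $u_k$ with $k\ne0$, and $u_0$ up to a constant. Taking $g=0$ gives regularity.
\end{proof}

\begin{lemma}\label{l:running}
There are $M,\epsilon_0>0$ such that $F$ is regular whenever $\gamma\le1$, $|\xi|\ge M\gamma$ and $|\eta|\le\epsilon_0\gamma$.
\end{lemma}

This range includes the regime $\gamma\ll\xi\ll1$, in which locked and running motions coexist. The proof is in Appendix~\ref{a:running}.

\medskip
\noindent{\it Proof of Proposition~\ref{p:main}.}
(i) Suppose that there are nonregular pairs $(F_n,\gamma_n)$ with $\im F_n/\min(1,\gamma_n)\to0$. By Lemma~\ref{l:running} and Lemma~\ref{l:largeF} with $\gamma_0=1$, the sequence $F_n/\min(1,\gamma_n)$ is bounded. Along a subsequence it has a real limit, and $\gamma_n$ has a limit in $[0,\infty]$. If the latter is $0$ or $\infty$, this contradicts Proposition~\ref{p:limits}. Otherwise it contradicts Lemma~\ref{l:fredholm}. Hence, for some $c>0$, the whole strip is regular.

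The function $w=\tanh(\pi F/4a)$ maps the strip $|\im F|<a$ conformally onto the unit disc. Formula~\eqref{e:resum} is the Taylor series of $U$ and $D$ in $w$.

(ii) The lower bound follows from (i). By Proposition~\ref{p:limits}, $U_\rH$ has a pole $z_*$. Take a small circle around $z_*$ that avoids $\mathcal Z_\rH$. On it $U(\gamma z)\to U_\rH(z)$ uniformly as $\gamma\to0$. If $U(\gamma z)$ had no pole inside the circle for a sequence $\gamma\to0$, the maximum principle would make $U_\rH$ holomorphic there. So $\limsup_{\gamma\to0}R_U(\gamma)/\gamma\le|z_*|$. The same argument applies to $D_\rH$, $U_\rO$ and $D_\rO$.

(iii) Let $I\subset(0,\infty)$ be a compact interval that contains a point larger than $\gamma_+$. By Lemma~\ref{l:fredholm}, the $V_\ell$ are holomorphic in $\gamma$ on a connected complex neighborhood of $I$, with $|V_\ell|\le C^{\ell+1}$ there. Suppose that $R_U=\infty$ on a subset of $I$ of positive measure. By Egorov's theorem, $\ell^{-1}\log|V_\ell|\to-\infty$ uniformly on a compact set of positive length. Such a set has positive harmonic measure, so by the two-constants theorem~\cite[Sec.~4.3]{Ran} the same limit holds at every point of $I$. This contradicts (ii). The proof for $D$ is the same. \qed

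\section{Einstein's Relation Far from Equilibrium}\label{s:einstein}

The corrections to~\eqref{e:einstein} found in~\cite{LPK} are the Taylor coefficients of $D-U'$. We show that they never all cancel. We normalize $\int_0^1V=0$ and write $\overline{V^2}=\int_0^1V^2$.

\begin{prop}\label{p:large}
For every $\gamma>0$,
\begin{equation}\label{e:large}
D-U'=4\gamma^3\,\overline{V^2}\,F^{-4}+O(|F|^{-5})\qquad\text{as }F\to\pm\infty .
\end{equation}
Consequently $D=U'$ for only finitely many real $F$, and $D_\ell\ne(\ell+1)V_{\ell+1}$ for infinitely many $\ell$.
\end{prop}

\begin{proof}
Let $F$ lie in the region of Lemma~\ref{l:largeF} with $\gamma_0=\min(1,\gamma)$. In this proof $v=F/\gamma$ may be complex, and $y=p-v$. Then $\cL=v\partial_q+\cL_0$, where $\cL_0=y\partial_q-V'\partial_y+\gamma(\partial_y^2-y\partial_y)$. Let $V^{(-1)}$ be the primitive of $V$ with mean zero, and put
\[
\chi_1=V,\qquad\chi_2=-yV,\qquad\chi_3=y^2V-\tfrac12\big(V^2-\overline{V^2}\big)-\gamma yV^{(-1)} .
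\]
Direct calculation gives $\partial_q\chi_{j+1}+\cL_0\chi_j=0$ for $j=1,2$, and $\int_0^1\cL_0\chi_3\,dq=-\gamma\overline{V^2}$. Choose $\chi_4$, polynomial in $y$, with $\partial_q\chi_4+\cL_0\chi_3=-\gamma\overline{V^2}$. The operator $\partial_y^2-y\partial_y$ maps polynomials onto polynomials modulo constants. So by adding a polynomial in $y$ to $\chi_4$ we can make $\int_0^1\cL_0\chi_4\,dq$ a constant $c_4$. Choose $\chi_5$ with $\partial_q\chi_5+\cL_0\chi_4=c_4$. Then $\tilde\chi=\sum_{j=1}^5v^{-j}\chi_j$ satisfies
\begin{equation}\label{e:approx}
\cL\tilde\chi=V'-\gamma\overline{V^2}v^{-3}+c_4v^{-4}+v^{-5}\cL_0\chi_5 .
\end{equation}
Apply $\kappa_F$, and use~\eqref{e:chi} and~\eqref{e:unif}. This gives $U=v-\overline{V^2}v^{-3}+\gamma^{-1}c_4v^{-4}+O(|v|^{-5})$, uniformly in the two half-strips. By Cauchy's estimate,
\[
\gamma U'-1=3\overline{V^2}v^{-4}+O(|v|^{-5})\qquad\text{for real }F .
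\]

Now let $F$ be real. By~\eqref{e:approx} and~\eqref{e:unif}, $\chi-\tilde\chi$ is $O(|v|^{-5})$ in $\|\cdot\|_v$, up to an additive constant. The function $\cL\chi=V'-\kappa_F[V']$ is bounded and centered, and $\cL\chi-\cL\tilde\chi$ is a polynomial in $y$ with coefficients $O(|v|^{-5})$. So~\eqref{e:unif} and~\eqref{e:carre} give
\[
-\gamma^{-1}\kappa_F[\chi\cL\chi]=\kappa_F[(\partial_y\tilde\chi)^2]+O(|v|^{-5})=v^{-4}\kappa_F[V^2]+O(|v|^{-5}).
\]
The function $(v+y)(V^2-\overline{V^2})$ is the image under $\cL$ of a periodic function of $q$, so $\kappa_F[V^2]=\overline{V^2}+O(1/|v|)$. By~\eqref{e:chi},
\[
\gamma(D-U')=(\gamma U'-1)-\gamma^{-1}\kappa_F[\chi\cL\chi]=4\overline{V^2}v^{-4}+O(|v|^{-5}),
\]
which is~\eqref{e:large}. The function $D-U'$ is analytic on $\R$ and positive for large $|F|$, so it has finitely many real zeros. It tends to zero, so it is not a polynomial.
\end{proof}

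In the overdamped limit, Sasaki and Amari~\cite{SA} showed that $D_\rO\ge U_\rO'$ for symmetric potentials when $F$ is small or large. Their conjecture~(i) states that this holds for all $F$ and all symmetric potentials. It fails, and so does every weaker bound $D_\rO\ge\epsilon U_\rO'$ with $\epsilon>0$.

\begin{prop}\label{p:SA}
For every $\epsilon>0$ there are a smooth even potential $V$ and a force $F>0$ such that $0<D_\rO<\epsilon U_\rO'$. For the same $V$ and $F$ we have $0<D<\epsilon U'$ for all sufficiently large $\gamma$.
\end{prop}

\begin{proof}
Fix $F>0$. For bounded nonnegative functions $a,b$ on $\T$, neither of them zero, put
\[
A(q)=\int_0^\infty e^{-Ft}a(q-t)\,dt,\qquad B(q)=\int_0^\infty e^{-Ft}b(q+t)\,dt,\qquad
\Theta(a,b)=\frac{\int A^2Bb}{\int Ab\,\int AB}.
\]
For $a=e^{-V}$ and $b=e^V$ we have $I_+=bA$ and $I_-=aB$. So $D_\rO/U_\rO'=\Theta(e^{-V},e^V)$ by~\eqref{e:O}.

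We claim that for even $a,b$ the number $\Theta(a,b)$ is a limit of such ratios with $V$ smooth and even. The functional $\Theta$ is unchanged when $a$ or $b$ is multiplied by a constant. It is continuous under weak-$*$ convergence in $L^\infty$, since $A$ and $B$ then converge uniformly. We may therefore assume that $a$ and $b$ are smooth with $ab>1$. Define a smooth even function $r>0$ by $\int_0^1e^{r(q)\cos2\pi t}dt=\sqrt{a(q)b(q)}$, and consider the potentials
\[
V^{[n]}(q)=\tfrac12\log\big(b(q)/a(q)\big)+r(q)\cos2\pi nq .
\]
Then $e^{-V^{[n]}}\to a$ and $e^{V^{[n]}}\to b$ weak-$*$, which proves the claim.

Now let $F$ be large. Put $K=[\frac38,\frac58]$ and $\Lambda=F^{-3/4}e^{F/16}$, and let $d_x$ be $F$ times the indicator function of $[x-F^{-1},x+F^{-1}]$. Take the even functions
\[
a=\mathbf 1_K+\Lambda d_0,\qquad b=\mathbf 1_K+\Lambda(d_{1/8}+d_{-1/8}).
\]
The supports of the $d_x$ are at distance at least $\frac14-F^{-1}$ from $K$. With constants independent of $F$, we have:
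\begin{itemize}
\item on $K$, $A\le C/F$ and $B\le C/F$;
\item on the support of $d_{1/8}$, $A\le C\Lambda e^{-F/8}$ and $B\le C\Lambda$;
\item on the support of $d_{-1/8}$, $A\le Ce^{-F/4}$ and $B\le C\Lambda$.
\end{itemize}
Hence $\int A^2Bb\le C(F^{-3}+\Lambda^4e^{-F/4}+\Lambda^2e^{-F/2})\le CF^{-3}$. On $[\frac12,\frac58]$ we have $A\ge c/F$, so $\int Ab\ge c/F$. On $[\frac1{32},\frac3{32}]$ we have $AB\ge c\Lambda^2e^{-F/8}=cF^{-3/2}$. Therefore $\Theta(a,b)\le CF^{-1/2}$, and the first statement follows.

The convergence in Proposition~\ref{p:limits}(ii) is locally uniform, so $\gamma U'\to U_\rO'$ as well. This gives the second statement.
\end{proof}

\section{Conclusions}\label{s:concl}

The equilibrium coefficients of~\cite{LPK} determine the drift and the diffusion coefficient at every forcing, through the convergent series~\eqref{e:resum}. The original power series are limited by complex poles, at a distance of order $\min(1,\gamma)$ from the origin in both limits of the friction. Einstein's relation fails at all but finitely many values of the forcing, and symmetry of the potential does not fix the sign of the correction.

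We expect the upper bound in Proposition~\ref{p:main}(ii) to hold for every $\gamma$, but we have not proved this. Since poles persist under small changes of $\gamma$, it would suffice to remove the exceptional null set in part (iii). Our counterexample to the conjecture of~\cite{SA} has many wells per period, so the case of a single symmetric well is also left open.

\appendix
\section{Small Friction and Large Velocity}\label{a:running}

We prove Lemma~\ref{l:running}. The reflection $(q,p)\mapsto(-q,-p)$ allows us to assume $\xi>0$. Put $v=\xi/\gamma$, $\epsilon=\eta/\gamma$ and $\cX=p\partial_q+(\xi-V')\partial_p$. After rescaling $\kappa$, the homogeneous equation is
\begin{equation}\label{e:hom}
\gamma^{-1}\cX u+\cS u+i\epsilon\partial_pu=\kappa .
\end{equation}
We must show that $u$ is constant and $\kappa=0$. We first prove that, for large $v$ and small $|\epsilon|$,
\begin{equation}\label{e:core}
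\int e^{-|p-v|}\big(|u|^2+|\partial_pu|^2\big)\le C\int_{\{|p-v|\le K\}}|u|^2+C|\kappa|^2 .
\end{equation}
Throughout this appendix, $c$, $C$, $K$ and $R$ depend only on $V$.

\subsection{Construction of a weight}

Let $E_0=\max V$ and $\Omega=E_0-\min V$. The function
\[
G(q)=\sup_{t\ge0}\,[V(q+t)-\xi t]
\]
is periodic and Lipschitz, with $V\le G\le E_0$. The function $G(q)-\xi q$ is nonincreasing, and it is locally constant where $G>V$. Put $e=H-G$, so that $\{e<0\}$ is the set of orbits of $\cX$ trapped in a well. Then
\[
\cX H=\xi p,\qquad\cX e=(\xi-G')p,\qquad G'\le\xi,\qquad\cX e=0\ \text{ on }\{e<0\}.
\]
Here and below, statements about derivatives hold almost everywhere.

For $\theta\in(0,1)$, to be chosen, let $e_\theta=(1-\theta)e+\theta(H-E_0)$. Then $0\le e-e_\theta\le\theta\Omega$, $0\le e_\theta-(H-E_0)\le\Omega$ and $\sgn(p)\cX e_\theta\ge\theta\xi|p|$. Define
\[
\sigma=\sgn(p)\Big[\sqrt{2(H-E_0)_++1}-1+\min\big((e_\theta)_+,\Omega\big)\Big],\qquad
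\Phi=|\sigma-v|+\min(e,0),\qquad m=e^{-\Phi}.
\]
The bracket vanishes at $p=0$, so these functions are Lipschitz. Fix $R\ge1$ with $R^2>4\Omega$, and let $\Sigma=\{|p|\le R+1\}$. The following properties hold uniformly in $\theta$ and $\xi$.
\begin{enumerate}
\item[(a)] $|\sigma-p|\le C$ and $0\le\partial_p\sigma\le C$. In particular $m$ is comparable to $e^{-|p-v|}$.
\item[(b)] On $\{e<0\}$ we have $\sigma=0$ and $\partial_p\Phi=p$. Everywhere, $\cX\Phi=\sgn(\sigma-v)\cX\sigma$.
\item[(c)] $\cX\sigma\ge0$, and $\cX\sigma\ge c\theta\xi|p|$ on $\Sigma\cap\{e_\theta>0\}$. Indeed, on this set either $e_\theta<\Omega$ or $H\ge E_0$, so one of the two variable terms in the bracket contributes.
\item[(d)] For $|p|\ge R$ we have $e_\theta>\Omega$. There $\sigma$ is locally a function of $H$, so $\cX\sigma=\xi\partial_p\sigma$, and $\partial_p\sigma\ge\frac12$.
\end{enumerate}

\subsection{The weighted estimate}

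Multiply~\eqref{e:hom} by $-m\bar u$, integrate and take real parts. Lemma~\ref{l:growth} justifies the integrations by parts. Since $\cX$ is divergence free,
\begin{equation}\label{e:energy}
\int m|\partial_pu|^2+\re\int(p-\partial_p\Phi)\,m\,\bar u\,\partial_pu-\frac1{2\gamma}\int(\cX\Phi)\,m|u|^2
\le\int m|u|\big(|\epsilon||\partial_pu|+|\kappa|\big).
\end{equation}
Let $\zeta(p)$ be a smooth cutoff equal to $0$ for $|p|\le R$ and to $1$ for $|p|\ge R+1$. Write $p-\partial_p\Phi=\zeta p+r$. By (a) and (b), $r$ is bounded and vanishes on $\{e<0\}$. Integrate the term $\zeta p$ by parts, and apply the Cauchy--Schwarz inequality to the term $r$. Twice the left side of~\eqref{e:energy} is then at least
\begin{equation}\label{e:W}
\int m|\partial_pu|^2+\int W m|u|^2,\qquad W=\zeta p\,\partial_p\Phi-\gamma^{-1}\cX\Phi-C\,\mathbf 1_{\{e>0\}} .
\end{equation}

Outside $\Sigma$, property (d) gives $W=\sgn(\sigma-v)(p-v)\partial_p\sigma-C$. By (a) and (d) there is $K$ such that
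\[
W\ge1-C\,\mathbf 1_{\{|p-v|\le K\}}\qquad\text{outside }\Sigma .
\]
On $\Sigma$ we have $\sigma<v$ when $v$ is large. Let $\mathcal G=\Sigma\cap\{e_\theta>0,\ |p|>\theta\}$ and $\mathcal B=(\Sigma\cap\{e>0\})\setminus\mathcal G$. By (b) and (c),
\[
W\ge(c\theta^2v-C)\mathbf 1_{\mathcal G}-C\,\mathbf 1_{\mathcal B}\qquad\text{on }\Sigma .
\]
For each $q$, the section of $\mathcal B$ has length at most $C\sqrt\theta$, because $e-e_\theta\le\theta\Omega$. The section of $\mathcal G$ contains $(R,R+1)$, and
\[
\sup_{|p|\le R+1}|u|^2\le C\int_{-R-1}^{R+1}|\partial_pu|^2dp+C\int_R^{R+1}|u|^2dp .
\]
On $\Sigma$ the weight $m$ is comparable to $e^{-v}$. With $\mathcal J=\int m|\partial_pu|^2+\int_{\mathcal G}m|u|^2$, it follows that
\[
\int_{\mathcal B}m|u|^2\le C\sqrt\theta\,\mathcal J,\qquad\int_\Sigma m|u|^2\le C\mathcal J .
\]
Fix $\theta$ so small that the contribution of $\mathcal B$ to~\eqref{e:W} is at least $-\mathcal J/2$. Then take $v$ so large that $c\theta^2v-C\ge1$. Now~\eqref{e:W} is at least
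\[
c\int m\big(|u|^2+|\partial_pu|^2\big)-C\int_{\{|p-v|\le K\}}|u|^2 .
\]
For small $|\epsilon|$, Young's inequality on the right side of~\eqref{e:energy} gives~\eqref{e:core}.

\subsection{Conclusion of the proof}

If the lemma fails, there are nontrivial solutions $(u_n,\kappa_n)$ of~\eqref{e:hom} with $\gamma_n\le1$, $v_n\to\infty$ and $\epsilon_n\to0$. Use the variable $y=p-v_n$. By~\eqref{e:core} we can subtract a constant and normalize so that
\begin{equation}\label{e:norm}
\int_{\{|y|\le K\}}u_n=0,\qquad\int_{\{|y|\le K\}}|u_n|^2+|\kappa_n|^2=1 .
\end{equation}
Then $u_n$ and $\partial_yu_n$ are bounded in $L^2(e^{-|y|}dq\,dy)$. The equation reads
\begin{equation}\label{e:shift}
\cA u_n+\gamma_n\big[\partial_y^2u_n+(i\epsilon_n-y)\partial_yu_n-\kappa_n\big]=0,\qquad\cA=(v_n+y)\partial_q-V'\partial_y .
\end{equation}
So $\partial_qu_n\to0$ in $L^2(\T;H^{-1}_{\rm loc})$. By the Aubin--Lions lemma, a subsequence converges in $L^2_{\rm loc}$ to a function $u(y)$. We may also assume that $\kappa_n\to\kappa$.

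Let $\psi\in C_c^\infty(\R)$, and test~\eqref{e:shift} with $\psi(\sqrt{2H}-v_n)\mathbf 1_{\{p>0\}}$. For large $n$ this function is smooth and is annihilated by $\cA$, so the first term drops out exactly. It converges to $\psi(y)$ in $C^1$. Dividing by $\gamma_n$ and passing to the limit, we get $u''-yu'=\kappa$, that is,
\[
\big(u'e^{-y^2/2}\big)'=\kappa e^{-y^2/2}.
\]
Since $u'\in L^2(e^{-|y|}dy)$, integration over $\R$ gives $\kappa=0$, and then $u'=0$. This contradicts~\eqref{e:norm}. \qed

\section{A Lemma on Entire Functions}\label{a:entire}

We prove Lemma~\ref{l:entire}. Suppose that $Q=P/Z^n$ is entire. By the hypotheses, $|Q(z)|\le C(1+|z|)^k$ on both coordinate axes.

Fix $x\in\R$ and $r\ge1$, and put $\tilde Z=Z^ne^{-nz^2/2}$ and $\tilde P=Pe^{-nz^2/2}$. With $A=C(r^2+|x|)$, both $\log|\tilde Z|$ and $\log|\tilde P|$ are at most $A$ on the circle $|z-x|=2r$, while $\log|\tilde Z(x)|\ge-A$. By subharmonicity, the mean of $\log^-|\tilde Z|$ over the circle is at most $2A$. So the mean of $\log^+|Q|$ is at most $3A$, and Poisson's inequality gives $\log|Q|\le9A$ for $|z-x|\le r$. Taking $r=\max(1,|y|)$, we obtain
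\begin{equation}\label{e:Q}
\log|Q(x+iy)|\le C_1(1+|x|+y^2).
\end{equation}

In the first quadrant consider $Q_\epsilon(z)=Q(z)(1+z)^{-k}e^{i\epsilon z^2}$, with $\epsilon>0$. It is bounded on the two axes, uniformly in $\epsilon$. Since $|e^{i\epsilon z^2}|=e^{-2\epsilon xy}$, estimate~\eqref{e:Q} shows that it is also bounded on the ray $y=\epsilon x/C_1$. This ray divides the quadrant into two sectors of opening less than $\pi/2$, and $Q_\epsilon$ has order at most $2$. By the Phragm\'en--Lindel\"of theorem, $Q_\epsilon$ is bounded in the quadrant, and hence bounded by its supremum on the axes. Letting $\epsilon\to0$ gives $|Q(z)|\le C(1+|z|)^k$ in the first quadrant. The other quadrants are treated in the same way, so $Q$ is a polynomial. \qed

\end{document}
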